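# Convergence of the information geometric projection filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the projection filter of Brigo, Hanzon and Le Gland converges to the optimal nonlinear filter. The main tool is an inequality, with absolute constants, that bounds the Kullback–Leibler divergence between the two filters in terms of the accuracy with which the sufficient statistics can approximate the *exact* log-posterior. For polynomial exponential families on $\mathbb R^n$ with light-tailed reference measures, the divergence tends to zero almost surely, uniformly on bounded time intervals, and faster than any power of the dimension of the family. Degenerate signal noise and unbounded sensors, such as the cubic sensor, are allowed. For a class of interacting diffusions on graphs of bounded degree, we show that the entire posterior is approximated with a number of parameters that is polynomial in the dimension of the signal, the time horizon and the reciprocal of the error.

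## 1. Introduction

This paper concerns the approximation of nonlinear filters by processes on finite-dimensional statistical manifolds. The posterior distribution $\Pi_t$ of a partially observed diffusion is seldom confined to such a manifold, and so it has to be replaced by an approximation $\hat\Pi_t$ that is. Newton's manifolds of measures [18, 19] were built as a setting for this problem. They contain exponential families as embedded submanifolds, they accommodate un-normalised posteriors, and they are adapted to the Kullback–Leibler divergence $\mathcal D(\hat\Pi_t\mid\Pi_t)$ as a measure of error.

Information geometry suggests a canonical approximation, in which the coefficients of the filtering equation are projected onto an exponential family in the Fisher metric. This is the *projection filter* [7, 8]. The projection minimises an instantaneous residual, but that does not show the filter to be accurate. The residual is evaluated at $\hat\Pi_t$, which solves a nonlinear system of growing dimension with no evident regularity, and which may even cease to exist. We know of no earlier theorem showing that the error vanishes as the family is enlarged.

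We obtain such a theorem from the following observation. The log-ratio of two members of an exponential family is a sufficient statistic, and the projection does not alter the equation for the mean of a sufficient statistic. The filter's own residual therefore drops out of its divergence from any other process on the family. What remains is a linear approximation problem for the logarithm of the exact posterior density. Theorem 3.1 makes this precise, without assuming ellipticity, filter stability, or any bound on the inverse of the Fisher matrix.

There are two consequences. In fixed dimension, polynomial families give almost sure convergence at a super-algebraic rate (Theorem 4.1). In high dimension, the log-posterior can be a sum of nearly local terms, and the projection filter exploits this automatically. For gradient systems on graphs of bounded degree, observed linearly with a signal-to-noise ratio above a threshold that does not depend on the size of the graph, polynomially many parameters suffice (Theorem 5.1 and Corollary 5.1).

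Section 2 defines the filter and discusses earlier work. Section 3 proves the general inequality. Sections 4 and 5 develop the two consequences, and Section 6 records what is left open.

## 2. The projection filter

A smooth function on $\mathbb R^n$ will be called *tempered* if it and each of its derivatives have polynomial growth. A random field $g_t(x)$, $0\le t\le T$, is tempered if, almost surely, it and each of its $x$-derivatives are continuous in $(t,x)$ and have polynomial growth uniformly in $t$.

The signal and the observation satisfy
$$
dX_t=f(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad dY_t=h(X_t)\,dt+dW_t,\qquad Y_0=0 \tag{2.1}
$$
on a fixed interval $[0,T]$. Here $X_0\in\mathbb R^n$ and the vector Brownian motions $B$ and $W$ are independent, $f$, $\sigma$ and $h$ are tempered, and $X$ does not explode. Let $\mathcal L$ be the generator of $X$. The law $\mathbb P$ of $Y$ is equivalent to Wiener measure $\mathbb P_0$, and we write $\mathbb E$ and $\mathbb E_0$ for the two expectations. Adaptedness and stopping times refer to the filtration of $Y$.

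We identify measures with their Lebesgue densities, and write $P(g)=\int g\,dP$. Let $\rho_t$ be the un-normalised posterior given by the Kallianpur–Striebel formula [2]. Then $\Pi_t=\rho_t/\rho_t(1)$, and $\rho_t(1)$ is the density process of $\mathbb P$ with respect to $\mathbb P_0$. The following hypothesis is verified in Lemma 4.1 for the models of Sections 4 and 5.

**(F)** $\rho_0$ has moments of all orders, and $u_t:=\log\rho_t$ is a tempered field satisfying the logarithmic Zakai equation
$$
du_t=\dot u_t\,dt+h\cdot dY_t,\qquad \dot u_t:=\mathcal L^*\rho_t/\rho_t-\tfrac12|h|^2. \tag{2.2}
$$

The approximating family is $\{e^{\theta-\kappa}:\theta\in V\}$, where $V$, $\kappa$ and a number $\delta\ge0$ satisfy the following conditions.

**(N1)** $V$ is a finite-dimensional space of tempered, real-analytic functions containing $1$, $|h|^2$ and the components of $h$.

**(N2)** $\kappa\ge0$ is tempered, and $|x|+|g(x)|=o(\kappa(x))$ as $|x|\to\infty$, for every $g\in V$.

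**(N3)** $\mathcal L\kappa\le(\kappa+\delta)/T$ and $\rho_0(\kappa)\le\delta$.

The inclusion of $h$ and $|h|^2$ among the statistics follows [8]. In our applications $\kappa$ is a very small multiple of a power of $|x|$, and its only purpose is to make every $e^{\theta-\kappa}$ integrable. With the reference measure $\mu\propto e^{-\kappa}$, the family lies in each of the manifolds of finite measures $\tilde M_\lambda$ of [19]. We denote the normalisation of $e^{\theta-\kappa}$ by $Q_\theta$.

The Fisher projection of the Fokker–Planck vector field is the element $b(\theta)\in V$ for which
$$
Q_\theta\big(b(\theta)g\big)=Q_\theta(\mathcal Lg)\qquad\text{for all }g\in V. \tag{2.3}
$$
The remaining terms of the Stratonovich–Zakai equation are tangent to the family, by (N1). So the un-normalised projection filter is $\hat\rho_t=e^{\theta_t-\kappa}$, where
$$
d\theta_t=\big(b(\theta_t)-\tfrac12|h|^2\big)dt+h\cdot dY_t,\qquad \hat\rho_0(g)=\rho_0(g)\ \text{ for all }g\in V. \tag{2.4}
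$$
Its normalisation, $\hat\Pi_t=Q_{\theta_t}$, is the filter of [7, 8].

The initial condition determines a unique $\theta_0$. Indeed, the mean map of a minimal exponential family with open natural parameter space is a bijection onto the interior of the convex support [3, Theorem 9.2]. The mean under $\rho_0$ lies in that interior because $\rho_0$ is equivalent to $\mu$.

Since $b$ is smooth, (2.4) is an ordinary differential equation for $\theta_t-h\cdot Y_t$. It has a unique solution up to an explosion time $\zeta$, which we take to be $\infty$ if there is no explosion in $[0,T]$. We put $\hat\rho_t=0$ for $t\ge\zeta$. As in [19], the divergence between finite measures is
$$
\mathcal D(P\mid Q)=Q(1)-P(1)+P(\log dP/dQ).
$$
The error of the filter is
$$
D_t:=\mathcal D(\hat\Pi_t\mid\Pi_t)\quad\text{if }t<\zeta,\qquad D_t:=\infty\quad\text{if }t\ge\zeta.
$$
A bound on $D_t$ thus includes the assertion that the filter exists. It also bounds the total variation distance and the $\alpha$-divergences with $-1\le\alpha<1$.

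The error analysis in [7, 8] is based on local residuals, and the projections of [1] are likewise optimal for small times. Multi-dimensional implementations are studied in [14]. In the absence of observations, the projected equation gives the best approximation in the family if the statistics are eigenfunctions of $\mathcal L$ [9]. For finite state spaces in discrete time, Boyen and Koller [6] bound the accumulated error under a mixing condition, but they assume that the one-step errors along the approximate trajectory are small.

Our argument belongs to the relative entropy method of Dafermos [13] and Yau [22]. Levermore [17] showed that exponential moment closures inherit entropy dissipation. Relative entropy was used in [12] to compare exact filters with different priors.

## 3. The divergence between the two filters

For an Itô field $dg_t=\dot g_t\,dt+g'_t\cdot dY_t$, let
$$
\mathcal Gg_t:=\dot g_t+h\cdot g_t'+\mathcal Lg_t .
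$$
This is the drift of $g_t(X_t)$ in the model (2.1), and it does not involve the approximation. Throughout this section we assume (F) and (N1)–(N3).

**Lemma 3.1.** (i) *If $g$ is a $V$-valued Itô process, then $\hat\rho_t(g_t)-\int_0^t\hat\rho_s(\mathcal Gg_s)\,ds$ is a $\mathbb P_0$-local martingale on $[0,\zeta)$.*

(ii) *Let $\ell_t:=\log(\hat\rho_t/\rho_t)$. For $t<\zeta$,*
$$
\hat\rho_t(\mathcal G\ell_t)=-\tfrac12\hat\rho_t\big(|\sigma^{\mathsf T}\nabla\ell_t|^2\big)\le0 .
$$

*Proof.* For fixed $g\in V$, Itô's rule, (2.3) and (2.4) give
$$
d\hat\rho_t(g)=\hat\rho_t(\mathcal Lg)\,dt+\hat\rho_t(gh)\cdot dY_t.
$$
Part (i) follows on expanding $g_t$ in a basis of $V$ and using the product rule.

The observation terms in (2.2) and (2.4) cancel, so that $d\ell_t=(b(\theta_t)-\mathcal L^*\rho_t/\rho_t)\,dt$. Taking $g=1$ in (2.3) shows that $\hat\rho_t(b(\theta_t))=0$. Furthermore,
$$
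\hat\rho_t(\mathcal L^*\rho_t/\rho_t)=\int e^{\ell_t}\mathcal L^*\rho_t\,dx=\int\rho_t\,\mathcal Le^{\ell_t}\,dx=\hat\rho_t\big(\mathcal L\ell_t+\tfrac12|\sigma^{\mathsf T}\nabla\ell_t|^2\big).
$$
The boundary terms vanish because each is $\hat\rho_t$ times a tempered function. This proves (ii). ∎

In particular, $\hat\rho_t(1)$ is a positive local martingale on $[0,\zeta)$. It has a finite left limit at $\zeta$ when $\zeta\le T$, and $\mathbb E_0\hat\rho_S(1)\le1$ for every stopping time $S\le T$. The next lemma will be used to deal with explosion.

**Lemma 3.2.** *If $v_j\to v$ in $V$, and $\theta_j\to\infty$ in $V$ modulo constants, then $\mathcal D(Q_{\theta_j}\mid Q_{v_j})\to\infty$.*

*Proof.* On passing to a subsequence, we can write $\theta_j=v_j+s_jg_j$ modulo constants, where $s_j\to\infty$ and $g_j$ converges to a non-constant $g\in V$. The function $s\mapsto\mathcal D(Q_{v_j+sg_j}\mid Q_{v_j})$ is non-decreasing for $s\ge0$, its derivative being $s$ times a variance. So the lower limit in question is at least $\mathcal D(Q_{v+sg}\mid Q_v)$, for every $s\geq 0$.

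For any $c<\sup g$, we have $Q_{v+sg}(g>c)\to1$ as $s\to\infty$. The lower limit is therefore at least $-\log Q_v(g>c)$. This tends to infinity as $c\uparrow\sup g$, because the level sets of a non-constant analytic function are null. ∎

**Theorem 3.1.** *Let $v$ be any $V$-valued Itô process on $[0,T]$, let $r:=u-v$, and let $\tau\le T$ be a stopping time. Put*
$$
\varepsilon:=2\delta+\rho_0(|r_0|)+\sup_{S\le\tau}\mathbb E_0\hat\rho_S(|r_S|)+\mathbb E_0\int_0^\tau\hat\rho_t(|\mathcal Gr_t|)\,dt, \tag{3.1}
$$
*where the supremum is over stopping times. Then, for every stopping time $S\le\tau$,*
$$
\mathbb E\big(1-e^{-D_S}\big)\le\mathbb E_0\,\mathcal D(\hat\rho_S\mid\rho_S)\le e\,\varepsilon, \tag{3.2}
$$
*and, for every $\eta\in(0,1]$,*
$$
\mathbb P\Big(\sup_{t\le\tau}D_t>\eta\Big)\le5\varepsilon/\eta. \tag{3.3}
$$

*Proof.* We may assume that $\varepsilon<\infty$. For $t<\zeta$, let
$$
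H_t:=\mathcal D(\hat\rho_t\mid\rho_t)+\hat\rho_t(\kappa)\ge0.
$$
The process $\theta-v=\ell+\kappa+r$ takes values in $V$, and
$$
\hat\rho_t(\theta_t-v_t)-\hat\rho_t(1)+\rho_t(1)=H_t+\hat\rho_t(r_t). \tag{3.4}
$$
Since the initial moments are matched, and $\rho_0(\ell_0)=-\mathcal D(\rho_0\mid\hat\rho_0)\le0$,
$$
\hat\rho_0(\theta_0-v_0)=\rho_0(\ell_0+\kappa+r_0)\le\delta+\rho_0(|r_0|).
$$
We apply Lemma 3.1(i) to $\theta-v$, and then use Lemma 3.1(ii) and (N3). This gives
$$
H_t\le\delta+\rho_0(|r_0|)+\hat\rho_t(|r_t|)+\int_0^t\Big(\frac{H_s+\delta\hat\rho_s(1)}{T}+\hat\rho_s(|\mathcal Gr_s|)\Big)ds+\mathcal M_t,
$$
where $\mathcal M$ is a continuous local martingale on $[0,\zeta)$ starting from zero. Choose stopping times $S_j<\zeta$, increasing to $\zeta$, up to each of which $H$ and $\mathcal M$ are bounded. Gronwall's inequality, applied to $t\mapsto\mathbb E_0H_{t\wedge S\wedge S_j}$, shows that
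$$
\mathbb E_0H_{S\wedge S_j}\le e\,\varepsilon. \tag{3.5}
$$

Consider the event $\{\zeta\le S\}$. By (3.1), (3.4), (3.5) and Fatou's lemma, $\liminf_j\hat\rho_{S_j}(\theta_{S_j}-v_{S_j})<\infty$ almost surely on this event. Now
$$
\hat\rho_t(\theta_t-v_t)=\hat\rho_t(1)\Big(\mathcal D(Q_{\theta_t}\mid Q_{v_t})+\log\hat\rho_t(1)-\log\int e^{v_t-\kappa}dx\Big).
$$
If $\hat\rho_t(1)$ had a positive limit as $t\uparrow\zeta$, then $\theta_t$ would tend to infinity modulo constants. By Lemma 3.2, the last expression would then tend to infinity, which is a contradiction. So $\hat\rho_t(1)\to0$.

With $\Lambda_t:=\hat\rho_t(1)/\rho_t(1)$, we have, for $t<\zeta$,
$$
\mathcal D(\hat\rho_t\mid\rho_t)=\rho_t(1)\big(\Lambda_tD_t+\Lambda_t\log\Lambda_t-\Lambda_t+1\big). \tag{3.6}
$$
It follows that $\liminf_jH_{S_j}\ge\rho_\zeta(1)$ on $\{\zeta\le S\}$. By optional stopping, $\rho_\zeta(1)$ has the same integral over this event as $\rho_S(1)=\mathcal D(0\mid\rho_S)$. Fatou's lemma and (3.5) now give the second inequality in (3.2).

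The minimum over $\Lambda_t$ of the bracket in (3.6) is $1-e^{-D_t}$. Thus $\mathcal D(\hat\rho_t\mid\rho_t)\ge\rho_t(1)(1-e^{-D_t})$, and this also holds for $t\ge\zeta$. The first inequality in (3.2) follows.

Finally, $D$ is continuous on $[0,\zeta)$. To obtain (3.3), take $S=\tau\wedge\inf\{t:D_t>\eta\}$ and use $1-e^{-\eta}\ge(1-e^{-1})\eta$. ∎

**Remark 3.1.** Although $\hat\rho$ appears in (3.1), the bound can be evaluated without knowing the filter. If $r$ and $\mathcal Gr$ are bounded, then $\varepsilon\le2\delta+2\|r\|_\infty+T\|\mathcal Gr\|_\infty$. More generally, it suffices to dominate them by elements of $V$. By Lemma 3.1(i), the means of these obey the same Lyapunov estimates under $\hat\rho$ as they do under $\rho$.

## 4. Polynomial families

We consider the model (2.1) under the following hypotheses, where $K_0>0$ is a constant.

**(P1)** $\sigma$ is constant, and possibly singular; $f$ has bounded first derivatives; and $x\cdot f(x)\le K_0(1+|x|)$.

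**(P2)** $h$ is real analytic.

**(P3)** $u_0=\log\rho_0$ is tempered, and $u_0(x)\le K_0-|x|^2/K_0$.

For even $N$, let $V_N$ be spanned by $|h|^2$, the components of $h$ and the polynomials of degree at most $N$. Let
$$
\kappa_N(x):=\epsilon_N|x|^{N+2},\qquad\text{where }0<\epsilon_N\le N^{-2N}.
$$
In this section, $C$ denotes constants that may depend on the model and on $T$, but not on $N$. Conditions (N1) and (N2) hold for large $N$. Since $\mathcal L|x|^{N+2}\le CN^2|x|^N+CN|x|^{N+1}$, condition (N3) holds with
$$
\delta_N=(CN)^{N+2}N^{-2N}. \tag{4.1}
$$

Let $\langle x\rangle:=(1+|x|^2)^{1/2}$ and $\|g\|_{k,m}:=\max_{|\beta|\le k}\sup_x\langle x\rangle^{-m}|\partial^\beta g(x)|$. We first establish the regularity of the exact filter.

**Lemma 4.1.** *Hypothesis (F) holds. For every $k$ there is an $m$ such that, almost surely, $t\mapsto u_t$ and $t\mapsto\dot u_t$ are continuous in the norm $\|\cdot\|_{k,m}$.*

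*Proof.* Fix $t\le T$. For each path of $B$, the signal equation defines a flow of diffeomorphisms. Let $(\xi_s,\ s\le t)$ be the trajectory with terminal value $\xi_t=x$. A change of variables in the Kallianpur–Striebel formula gives $\rho_t(x)=\mathbb E^Be^{A(x)}$, where $\mathbb E^B$ integrates over $B$ alone, and
$$
A(x):=u_0(\xi_0)+\int_0^th(\xi_s)\cdot dY_s-\int_0^t\big(\tfrac12|h|^2+\operatorname{div}f\big)(\xi_s)\,ds.
$$
By Gronwall's inequality, $\xi_s$ and its $x$-derivatives are bounded by polynomials in $Z:=1+|x|+\sup_{s\le T}|B_s|$. We take a version of $A$ that is smooth in $x$.

Given $B$, each $\partial^\beta A(x)$ is Gaussian under $\mathbb P_0$, with mean and variance bounded by a polynomial in $Z$. By the Cameron–Martin theorem, the same is true under the normalisation of $e^{A(x)}\mathbb P_0$. The total mass of the latter measure is $\exp(u_0(\xi_0)-\int_0^t\operatorname{div}f(\xi_s)\,ds)\le C$.

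Let $F:=\sum_{|\beta|\le k}|\partial^\beta A|$ and $\Theta:=\mathbb E^B\exp(A+F^a)$. For small enough $a>0$, it follows that
$$
\mathbb E_0\Theta\le C\,\mathbb E^Be^{Z}\le Ce^{|x|}. \tag{4.2}
$$
This bound, for all $k$, and Sobolev's inequality show that $\rho_t$ is smooth and may be differentiated under the expectation. By Jensen's inequality, $\mathbb E^BA\le u_t\le\log\Theta$.

Let $\nu$ be the probability measure with density $e^A/\rho_t(x)$ with respect to the law of $B$. Since $\nu(\exp F^a)=\Theta/\rho_t(x)$, Markov's inequality gives
$$
\nu(F^k)\le C\big(1+\log^+\Theta+\mathbb E^B|A|\big)^{k/a}.
$$
For $1\le|\beta|\le k$, $\partial^\beta u_t$ is a polynomial in the ratios $\partial^{\beta'}\rho_t/\rho_t$, $|\beta'|\le k$, and each of these is bounded by $C\nu(1+F^k)$. Together with (4.2), this shows that $\mathbb E_0|\partial^\beta u_t(x)|^2$ has polynomial growth in $x$, uniformly in $t$, for every $\beta$.

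We apply Sobolev's inequality on unit cubes and sum over the cubes. For every $k$ and all large $m$, this gives $\sup_t\mathbb E_0\|u_t\|_{k,m}^2<\infty$. Since $\dot u_t$ is quadratic in the derivatives of $u_t$, we also have $\mathbb E_0\int_0^T\|\dot u_t\|_{k,m}\,dt<\infty$ for large $m$.

The pathwise form of the Zakai equation [11], tested against functions of compact support, states that $\tilde\rho_t:=e^{-h\cdot Y_t}\rho_t$ satisfies $\partial_t\tilde\rho_t=\dot u_t\tilde\rho_t$. Hence $u_t=u_0+h\cdot Y_t+\int_0^t\dot u_s\,ds$. This proves (2.2) and the continuity of $u$. The continuity of $\dot u$ follows on increasing $k$ and $m$. ∎

**Lemma 4.2.** *Let $s,m\in\mathbb N$ and $k=n+4s+6$. There are an even integer $m'$ and, for $N\ge4$, linear maps $\mathcal S_N$ into the polynomials of degree at most $N$, continuous for $\|\cdot\|_{k,m}$, such that, for $|\beta|\le2$,*
$$
\langle x\rangle\,|\partial^\beta(g-\mathcal S_Ng)(x)|\le C\|g\|_{k,m}\Big(N^{-s}\langle x\rangle^{m'}+\frac{N^{1+N/4}}{(N-3)!}\langle x\rangle^N\Big). \tag{4.3}
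$$

*Proof.* Suppose that $\|g\|_{k,m}\le1$, and let $R=N^{1/(m+n)}$. First multiply $g$ by $\chi(x/R)$, where $\chi$ is smooth, has compact support, and equals 1 on the unit ball. This changes $\partial^\beta g$ by at most
$$
C\langle x\rangle^m\mathbf 1_{\{|x|\ge R\}}\le CN^{-s}\langle x\rangle^{m+s(m+n)}.
$$
The Fourier transform of the product is bounded by $CN\langle\xi\rangle^{-k}$. Next discard the frequencies with $|\xi|>N^{1/4}$. This changes the derivatives of order at most 2 by at most $CN^{1+(n+2-k)/4}=CN^{-s}$.

Finally, in the remaining Fourier integral, replace $e^{i\xi\cdot x}$ by its Taylor polynomial of degree $N-2$. The derivatives of order at most 2 of the Taylor remainder are bounded by $N^{N/4}\langle x\rangle^{N-1}/(N-3)!$. The three errors together give (4.3). ∎

**Theorem 4.1.** *Assume (P1)–(P3), and let $D^N_t$ be the error of the projection filter defined by $(V_N,\kappa_N)$. Then, almost surely,*
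$$
\lim_{N\to\infty}N^{p}\sup_{t\le T}D_t^N=0\qquad\text{for every }p.
$$
*In particular, almost surely, the filter exists on $[0,T]$ for all large even $N$.*

*Proof.* For even $q\in[2,N]$, the polynomial $w=(q+|x|^2)^{q/2}$ belongs to $V_N$ and satisfies $\mathcal Lw\le Cqw$. Lemma 3.1(i), Fatou's lemma and (P3) show that, for every stopping time $S\le T$,
$$
\mathbb E_0\hat\rho_S(\langle x\rangle^q)\le e^{CqT}\rho_0(w)\le(Cq)^{q/2}. \tag{4.4}
$$

Fix an integer $s\ge2$. Take $k$ from Lemma 4.2, and then $m$ from Lemma 4.1, large enough that $\|h\|_{k,m}<\infty$. Let
$$
\tilde u_t:=u_t-h\cdot Y_t,\qquad v_t:=h\cdot Y_t+\mathcal S_N\tilde u_t.
$$
Then $r_t=\tilde u_t-\mathcal S_N\tilde u_t$ and $\mathcal Gr_t=\dot u_t-\mathcal S_N\dot u_t+\mathcal Lr_t$. For a large integer $R$, let
$$
\tau_R:=T\wedge\inf\{t:\|\tilde u_t\|_{k,m}+\|\dot u_t\|_{k,m}\ge R\}.
$$
Since $f$ has linear growth, (4.1), (4.3) and (4.4) bound the quantity (3.1), for large $N$, by
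$$
\varepsilon\le2\delta_N+CR\Big(N^{-s}+\frac{N^{1+N/4}(CN)^{N/2}}{(N-3)!}\Big)\le CRN^{-s}.
$$
By (3.3), $\mathbb P(\sup_{t\le\tau_R}D_t^N>N^{2-s})\le CRN^{-2}$. Almost surely, $\tau_R=T$ for some $R$. The theorem now follows from the Borel–Cantelli lemma, as $s$ is arbitrary. ∎

**Example 4.1.** The cubic sensor has $n=1$, $f=0$, $\sigma=1$ and $h(x)=x^3$. It admits no exact finite-dimensional filter [15], and it is the numerical example in [7]. Theorem 4.1 applies to it with any Gaussian prior. For $N\ge6$, the statistics are simply $x,x^2,\dots,x^N$.

## 5. Signals of high dimension

The dimension of $V_N$ is at least $\binom{N+n}{n}$, and the constants of Section 4 depend on $n$. Those of Theorem 3.1 do not, and we now make use of this. Let $T\ge1$, and consider a graph on $\{1,\dots,n\}$ in which every vertex has degree at most $d$. We write $|\xi|_1=\sum_j|\xi_j|$, and assume the following for some $c,J,\gamma>0$.

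**(L1)** $U(x)=\sum U_{ij}(x_i,x_j)$, the sum being over the edges. Each $U_{ij}$ is real, and has the form $\int e^{i\xi\cdot x}\nu_{ij}(d\xi)$ with $\int e^{3c|\xi|_1}|\nu_{ij}|(d\xi)\le J$.

**(L2)** $f=-\nabla U$, $\sigma$ is the identity, $h(x)=\gamma x$, and $X_0$ is Gaussian with mean $\bar x_0$ and covariance $\gamma^{-1}I$.

Every real-analytic periodic interaction satisfies (L1) for some $c$ and $J$. Conditions (P1)–(P3) hold, and $|f_j|\le dJ/c$. In this section, $C$ denotes constants that depend only on $d$, $c$, $J$ and $\gamma$.

For $k\ge2$, let $V^{(k)}$ be spanned by the monomials $x^\alpha$ for which the support of $\alpha$ is contained in a connected set of at most $k$ vertices, and
$$
\sum_j\sqrt{\alpha_j}\le k .
$$
This space satisfies (N1), is invariant under translations, and consists of polynomials of degree at most $k^2$.

A connected set of at most $k$ vertices is the range of a lazy walk with $2k$ steps, so there are at most $n(d+1)^{2k}$ such sets. On each of them there are at most $e^k(\sum_{q\ge0}e^{-\sqrt q})^k\le(3e)^k$ admissible exponents. Hence
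$$
\dim V^{(k)}\le n(3d+3)^{2k}. \tag{5.1}
$$
We take $\kappa=\epsilon|x|^{2k^2+2}$. Then (N2) holds, and (N3) holds with a $\delta$ that is proportional to $\epsilon$.

### 5.1. The exact log-posterior

Let $d\bar x_t=-\gamma\bar x_t\,dt+dY_t$, and write $z:=x-\bar x_t$. We use the substitution that underlies the Beneš filter [4]:
$$
u_t(x)=-\tfrac\gamma2|x|^2+\gamma\bar x_t\cdot x+u^0_t+\phi_t(x)-U(x). \tag{5.2}
$$
Here $u^0_t$ does not depend on $x$, and has derivative $(\gamma^2|\bar x_t|^2-\gamma n)/2$. Equation (2.2) becomes
$$
\partial_t\phi=\tfrac12\Delta\phi-\gamma z\cdot\nabla\phi+\tfrac12|\nabla\phi|^2+G,\qquad\phi_0=U, \tag{5.3}
$$
where $G:=\frac12\Delta U-\frac12|\nabla U|^2$. We expand its solution by a majorant argument of the type introduced by Brydges and Kennedy [10].

A *cluster* is a non-zero multi-index $a\in\mathbb N_0^n$ with connected support. A function is *of type $a$* if it has the form $g(x)=\int e^{i\xi\cdot x}\hat g(d\xi)$, for a finite complex measure $\hat g$ on the box $\{\xi:|\xi_j|\le a_j\text{ for all }j\}$. We write $\|g\|$ for the total variation of $\hat g$.

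Splitting each $\nu_{ij}$ according to the values of $a_i=\lfloor|\xi_i|\rfloor+1$ and $a_j=\lfloor|\xi_j|\rfloor+1$, we obtain $U=\sum_aU_a$ with $U_a$ of type $a$. Then $G=\sum_aG_a$, where
$$
G_a:=\tfrac12\Delta U_a-\tfrac12\sum_{a'+a''=a}\nabla U_{a'}\cdot\nabla U_{a''}.
$$
A scalar product of gradients vanishes unless the two supports meet, and so only clusters occur. Since $|a|\le|\xi|_1+2$ on the support of $\hat U_a$, (L1) gives a constant $C_1=C_1(d,c)$ such that, for every $j$,
$$
\sum_ae^{c|a|}\int|\xi_j|\,e^{c|\xi|_1}\big(|\hat U_a|+|\hat G_a|\big)(d\xi)\le J_1:=C_1(J+J^2). \tag{5.4}
$$
Similarly, $\sum_ae^{c|a|}(\|U_a\|+\|G_a\|)\le Cn$. Let
$$
\gamma_0:=\max\big\{J_1/c,\ (J_1/c)^{1/2}\big\}.
$$
This threshold does not depend on $n$, and it tends to zero with $J$.

**Lemma 5.1.** *If $\gamma>\gamma_0$, then (5.2) holds with $\phi=\sum_a\phi_a$, where*
$$
\partial_t\phi_a=\tfrac12\Delta\phi_a-\gamma z\cdot\nabla\phi_a+F_a,\qquad\phi_a(0)=U_a, \tag{5.5}
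$$
*and $\phi_a$ and $F_a$ are of type $a$. There are non-random, non-decreasing $C^1$ functions $y_a$ such that*
$$
\|\phi_a(t)\|\le y_a(t),\qquad\|F_a(t)\|\le\dot y_a(t),\qquad\sum_ae^{c|a|}y_a(T)\le CnT. \tag{5.6}
$$

*Proof.* Define $\phi_a$ by (5.5), recursively in $|a|$, with
$$
F_a:=G_a+\tfrac12\sum_{a'+a''=a}\nabla\phi_{a'}\cdot\nabla\phi_{a''}.
$$
The homogeneous equation has the solutions $A_te^{i\xi_t\cdot x}$, where
$$
\dot\xi_t=-\gamma\xi_t,\qquad\dot A_t=\big(-\tfrac12|\xi_t|^2+i\gamma\bar x_t\cdot\xi_t\big)A_t. \tag{5.7}
$$
So frequencies contract and amplitudes do not grow, whatever the observations. By Duhamel's formula, $\phi_a$ is of type $a$.

Define non-random positive measures $\lambda_a(t)$ recursively as follows. They start from $|\hat U_a|$, are transported by the flow $\dot\xi=-\gamma\xi$, and have the source
$$
|\hat G_a|+\tfrac12\sum_{a'+a''=a}\sum_i(|\xi_i|\lambda_{a'})*(|\xi_i|\lambda_{a''}).
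$$
By induction, $\lambda_a$ dominates $|\hat\phi_a|$ and its source dominates $|\hat F_a|$. The total mass $y_a$ of $\lambda_a$ therefore satisfies the first two inequalities in (5.6).

Fix $l\in\mathbb N$, and let
$$
q_j(t):=\sum_{|a|\le l}e^{c|a|}\int|\xi_j|\,e^{c|\xi|_1}\lambda_a(t,d\xi).
$$
Let $p_j(t)$ be the same sum with an extra factor $|\xi|_1$ in the integrand. The transport contributes $-\gamma q_j-c\gamma p_j$ to $\dot q_j$. The exponential weights are submultiplicative, and $|\xi_j+\xi_j'|\le|\xi_j|+|\xi_j'|$, so the convolutions contribute at most $p_j\max_iq_i$. Thus, by (5.4),
$$
\dot q_j\le-\gamma q_j+J_1-\big(c\gamma-\max_iq_i\big)p_j,\qquad q_j(0)\le J_1.
$$
As long as $\max_iq_i\le c\gamma$, this gives $q_j\le\max\{J_1,J_1/\gamma\}<c\gamma$. By continuity, the bound holds for all $t$. Letting $l\to\infty$, we obtain
$$
\sum_ae^{c|a|}\dot y_a\le\sum_ae^{c|a|}\|G_a\|+\tfrac12n(c\gamma)^2\le Cn,
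$$
which completes the proof of (5.6).

The series $\sum_a\phi_a$ therefore converges, with bounded $x$-derivatives of all orders, to a solution of (5.3). With this $\phi$, the exponential of the right-hand side of (5.2), multiplied by $e^{-h\cdot Y_t}$, is a bounded classical solution of the pathwise Zakai equation. That equation is uniformly parabolic, with a bounded drift and a potential that is bounded above. The Feynman–Kac formula thus identifies this solution with $e^{-h\cdot Y_t}\rho_t$. ∎

### 5.2. Approximation by sparse polynomials

We introduce the constants
$$
K:=\frac4\gamma+\Big(\frac{dJ}{c\gamma}\Big)^2,\qquad M:=\lceil64e^{2c+1}K\rceil,\qquad\omega:=\frac{c}{6\sqrt M},
$$
and put $\mathsf m_\alpha:=(K^{|\alpha|}\alpha!)^{1/2}$. The *size* $[w]$ of a function $w$ of $z$ is the infimum of $\sum_\alpha c_\alpha\mathsf m_\alpha$ over all finite sums with
$$
|w(z)|\le\sum_\alpha c_\alpha|z^\alpha|,\qquad c_\alpha\ge0,\qquad x^{2\alpha}\in V^{(k)}.
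$$

**Lemma 5.2.** *We have $\rho_0(|w(z)|)\le[w]$ and, for every stopping time $S\le T$,*
$$
\mathbb E_0\hat\rho_S(|w(z)|)\le(1+\gamma k^2T)^{1/2}[w].
$$

*Proof.* On functions of $z$, $\mathcal G$ acts as $\Delta+(f-\gamma z)\cdot\nabla$. Since $2f_jz_j\le\gamma z_j^2+f_j^2/\gamma$,
$$
\mathcal Gz^{2\alpha}\le-\gamma|\alpha|z^{2\alpha}+\gamma K\sum_j\alpha_j^2z^{2(\alpha-e_j)}, \tag{5.8}
$$
where $e_j$ is the $j$th unit multi-index. If $x^{2\alpha}\in V^{(k)}$, then all the monomials here are $V^{(k)}$-valued processes. Moreover,
$$
\hat\rho_0(z^{2\alpha})=\rho_0(z^{2\alpha})\le(2/\gamma)^{|\alpha|}\alpha!\le\mathsf m_\alpha^2,\qquad K\sum_j\alpha_j^2\mathsf m_{\alpha-e_j}^2=|\alpha|\,\mathsf m_\alpha^2.
$$
We apply Lemma 3.1(i) and Fatou's lemma to $e^{\gamma|\alpha|t}z^{2\alpha}$. An induction on $|\alpha|$ shows that $\mathbb E_0\hat\rho_t(z^{2\alpha})\le\mathsf m_\alpha^2$ for every $t$. Dropping the negative term in (5.8), we then obtain $\mathbb E_0\hat\rho_S(z^{2\alpha})\le(1+\gamma|\alpha|T)\mathsf m_\alpha^2$. The Cauchy–Schwarz inequality completes the proof. ∎

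The next lemma uses a sparse tensor product construction in the manner of Smolyak [21]. Let $L:=\lfloor k/(5\sqrt M)\rfloor$.

**Lemma 5.3.** *Let $a$ be a cluster with support $I$. There is a polynomial $P_a$ in the variables $(s_j,\ j\in I)$, with real and imaginary parts in $V^{(k)}$, that has the following property. Put*
$$
R_a(s):=\exp\Big(i\sum_{j\in I}s_j\Big)-P_a(s),\qquad w_a(z):=\Big(1+\sum_{j\in I}|z_j|\Big)\max_{|\beta|\le2}\ \sup_{|s_j|\le a_j|z_j|}|\partial^\beta R_a(s)|.
$$
*If $|a|\le L$, then $[w_a]\le Ck^4e^{-cL}$. If $|a|>L$, then $P_a=0$ and $[w_a]\le C|a|$.*

*Proof.* The case $|a|>L$ is immediate. Suppose that $|a|\le L$, and label $I$ as $\{1,\dots,p\}$, where $p\le L$.

Let $d_j:=Ma_j^2+2$, and let $E_{j,0}$ be the Taylor polynomial of $e^{is_j}$ of degree $d_j$. For $l\ge1$, let
$$
E_{j,l}:=\frac{(is_j)^{d_j+l}}{(d_j+l)!},\qquad\bar E_{j,l}:=\sum_{l'\ge l}E_{j,l'}.
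$$
Define $P_a:=\sum_{l_1+\dots+l_p<L}\prod_jE_{j,l_j}$. We group the omitted terms according to the first index at which the partial sum of the $l_j$ reaches $L$. This gives
$$
R_a=\sum_{j=1}^p\ \sum_{\substack{l_1+\dots+l_j=L\\ l_j\ge1}}E_{1,l_1}\cdots E_{j-1,l_{j-1}}\,\bar E_{j,l_j}\,e^{i(s_{j+1}+\dots+s_p)}, \tag{5.9}
$$
which has $\binom{L+p-1}{L}\le2^{L+p}$ terms.

Let $t_{j,q}:=(a_j|z_j|)^q/q!$. For $|s_j|\le a_j|z_j|$, $0\le\beta_j\le2$ and $l\ge1$, Taylor's theorem gives
$$
|\partial^{\beta_j}E_{j,l}|,\ |\partial^{\beta_j}\bar E_{j,l}|\le t_{j,d_j+l-\beta_j},\qquad|\partial^{\beta_j}E_{j,0}|\le1+t_{j,d_j+1-\beta_j}.
$$
In computing a size, $t_{j,q}$ is replaced by $(Ka_j^2)^{q/2}/\sqrt{q!}$. For $q\ge Ma_j^2+l$, the choice of $M$ shows that this is at most
$$
(eKa_j^2/q)^{q/2}\le(8e^c)^{-l}.
$$
The weights $\mathsf m_\alpha$ are multiplicative over the coordinates. So each derivative of (5.9) of order at most 2 has a majorant of size at most
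$$
2^{L+p}\,2^p\,(8e^c)^{-L}\le e^{-cL}.
$$
There are at most $(p+1)^2$ such derivatives, and multiplication by $1+\sum_I|z_j|$ costs a factor of at most $Ck^2$.

It remains to check that the monomials used are admissible. Their exponents are supported in $I$, and satisfy $\alpha_j\le d_j+l_j+2\le5Ma_j^2+l_j$ with $\sum_jl_j\le L$. Hence
$$
\sum_j\sqrt{2\alpha_j}\le\big(\sqrt{10M}+\sqrt2\big)L\le k,
$$
and so $x^{2\alpha}\in V^{(k)}$. The same bound covers the monomials of $P_a$. ∎

**Theorem 5.1.** *Assume (L1), (L2) and $\gamma>\gamma_0$. Let $k\ge2$, and let $\epsilon$ be small enough that $\delta\le e^{-\omega k}$. Then the projection filter defined by $(V^{(k)},\kappa)$ satisfies*
$$
\mathbb P\Big(\sup_{t\le T}D_t>\eta\Big)\le\frac{C\,n\,T^3e^{-\omega k}}{\eta}\qquad\text{for all }\eta\in(0,1].
$$
*The constants $C$ and $\omega$ depend only on $d$, $c$, $J$ and $\gamma$.*

*Proof.* Write $\xi z$ for the vector $(\xi_jz_j)$. Define $v_t$ by replacing $\phi_t-U$ in (5.2) with
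$$
\operatorname{Re}\sum_{|a|\le L}\int P_a(\xi z)\,e^{i\xi\cdot\bar x_t}\,(\hat\phi_a-\hat U_a)(d\xi).
$$
This gives a $V^{(k)}$-valued Itô process, and $r=u-v=\operatorname{Re}\sum_ar_a$, where
$$
r_a:=\int R_a(\xi z)\,e^{i\xi\cdot\bar x_t}\,(\hat\phi_a-\hat U_a)(d\xi).
$$
Regard $r_a$ as a function of $(t,x,\bar x_t)$. On such functions,
$$
\mathcal G=\partial_t+\tfrac12\Delta_x+f\cdot\nabla_x+\tfrac12\Delta_{\bar x}+\gamma z\cdot\nabla_{\bar x}.
$$
By (5.5) and (5.7),
$$
\partial_tr_a=-\int\Big(\tfrac12|\xi|^2R_a(\xi z)+\gamma\sum_j\xi_jz_j\,\partial_jR_a(\xi z)\Big)e^{i\xi\cdot\bar x_t}\,\hat\phi_a(d\xi)+\int R_a(\xi z)\,e^{i\xi\cdot\bar x_t}\,\hat F_a(d\xi).
$$
The two terms proportional to $\xi\cdot\bar x_t$ have cancelled here, so no bound on $\bar x_t$ is needed.

Only the coordinates in the support of $a$ occur in $r_a$. Also $|\xi|_1\le|a|$ and $|f_j|\le C$. Therefore
$$
|r_a|\le2y_a(T)\,w_a(z),\qquad|\mathcal Gr_a|\le C|a|^2\big(y_a(T)+\dot y_a(t)\big)w_a(z).
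$$
Take $\tau=T$ in (3.1). Lemma 5.2 gives
$$
\varepsilon\le2\delta+CkT^2\sum_a|a|^2y_a(T)\,[w_a].
$$
By Lemma 5.3 and (5.6), the clusters with $|a|\le L$ and those with $|a|>L$ each contribute at most $CnTk^4e^{-cL}$ to the sum. Since $cL\ge6\omega k/5-c$, we obtain $\varepsilon\le CnT^3e^{-\omega k}$. The theorem follows from (3.3). ∎

**Corollary 5.1.** *Assume (L1), (L2) and $\gamma>\gamma_0$. For every $\eta\in(0,1)$, there is a projection filter with at most*
$$
C\,n\,\big(nT^3/\eta^2\big)^{\vartheta}\ \text{ parameters},\qquad\vartheta:=2\omega^{-1}\log(3d+3),
$$
*for which $\mathbb P(\sup_{t\le T}D_t>\eta)\le\eta$. If the $\nu_{ij}$ have uniformly bounded masses and supports, then $\vartheta$ can be made arbitrarily small by taking $\gamma$ large, independently of $n$.*

*Proof.* Take the least $k\ge2$ for which $CnT^3e^{-\omega k}\le\eta^2$, and use (5.1). In the second case, (L1) holds for every $c$, with a $J$ depending on $c$. For fixed $c$ and large $\gamma$, we have $\gamma>\gamma_0$ and $M=1$, so that $\vartheta=12c^{-1}\log(3d+3)$. ∎

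**Example 5.1.** For coupled rotators, $U_{ij}=-J_{ij}\cos(x_i-x_j)$. The couplings $J_{ij}$ may have either sign and any uniformly bounded strength. On any graph of bounded degree, and with a sufficiently large fixed $\gamma$, the projection filter achieves a given accuracy over a given interval with, for example, $O(n^{1.01})$ parameters.

## 6. Concluding remarks

Two features of the geometry are essential to Theorem 3.1. The family is flat in the exponential sense, so that $\theta-v$ is a sufficient statistic. The divergence is taken between un-normalised measures, so that the observations contribute only a local martingale. The second feature gives a further reason for the use of manifolds of finite measures in [19].

The error in Section 5 is that of the joint posterior of all $n$ coordinates. By comparison, the weights of an importance sampler typically collapse unless the sample size is exponential in $n$ [5]. The block particle filter of Rebeschini and van Handel [20] has dimension-free error bounds, uniformly in time, but these concern local marginals of weakly interacting models in discrete time. Corollary 5.1 counts the variables that the filter propagates. It does not bound the cost of evaluating the integrals in (2.3), and its proof uses both the gradient form of the drift and the linearity of the sensor.

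We have not proved a bound that is uniform over an infinite time interval. Nor have we treated $\kappa=0$, for which a polynomial family has a boundary and even the initial moment problem may have no solution [16]. Our estimates do, however, hold uniformly as $\epsilon_N$ or $\epsilon$ decreases to zero, so an arbitrarily weak confining term is enough.
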